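\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\srk}{srank}

\title{On the rank of a symmetric tensor of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rank and the symmetric rank of a symmetric tensor differ by
at most a constant depending only on its border rank.
We also determine both ranks up to such a constant, in terms of the least degree
of a curve attached to the tensor.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complex symmetric tensor of order $d$. Its {\it rank} $\rk T$ is
the least number of terms in an expression
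$$
T=\sum_y y_1\otimes\dots\otimes y_d ,
$$
and its {\it symmetric rank} $\srk T$ is the least number of terms when we also
require $y_1=\dots=y_d$. Comon's conjecture \cite{CGLM} asserts that these
numbers agree. It is false in general, by work of Shitov beginning with
\cite{Sh}, which leaves the problem of how far apart they can be.
Here we solve this problem, up to a constant, for tensors of bounded border rank.

At bounded border rank both ranks can grow linearly with $d$. We show that their
difference stays bounded: if $T$ has border rank at most $r$, then
$$
0\le \srk T-\rk T\le c(r),
$$
where $c(r)$ depends neither on the order nor on the number of variables.

We obtain this by computing both ranks. For $d\geq 2r$ the tensor determines a
finite scheme $Z$ of length at most $r$. Let $\delta$ be the least degree of a
reduced curve containing the non-reduced components of $Z$. Then
$$
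\rk T=\delta d+O_r(1)\qquad\text{and}\qquad \srk T=\delta d+O_r(1)
$$
(see theorem \ref{main}). In particular the rank always lies within a bounded
distance of a multiple of $d$. The constants are very large, and we do not
decide whether the two ranks are exactly equal when $d$ is large compared with $r$.

Equality is known when the rank is at most the order \cite{ZHQ}, when it exceeds
a flattening rank by at most one \cite{Fr}, and in border rank two \cite{BaBe}.
See \cite{LP} for criteria of Kruskal type, and \cite{NY,Li} for Hankel tensors.
The symmetric rank was computed for binary forms in \cite{CS} and for border
rank three in \cite{BGI}. That two short {\it symmetric} decompositions force the
appearance of a curve is a known principle, resting on the theorems of Macaulay
and Gotzmann (see \cite{BGM}). Our contribution is the lower bound for arbitrary
decompositions, to which those theorems do not apply. It uses the substitution
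method, Castelnuovo's way of counting with hyperplane sections, and a stabilizer
argument like the one in the linear Kneser theorem \cite{HLX}.

In the last section we explain how to find $\delta$ for a given tensor.

\section{Rank of a symmetric tensor}

Let $V$ be the space of linear forms on $\PP^n$. We fix a representative in
$V^*$ for each point of $\PP^n$, and we regard tensors of order $d$ as
multilinear forms on $V^d$. Dividing the $d$ factors into two groups turns a
tensor into a matrix. The largest rank of these matrices is the
{\it flattening rank}. It is at most the border rank.

Let $Z\subset\PP^n$ be a finite scheme with algebra $A$. Dividing by powers of a
fixed linear form that does not vanish on $Z$, we regard forms as elements of $A$.
A functional $\lambda\in A^*$ is {\it nondegenerate} if $\lambda(aA)=0$ implies
$a=0$. It defines a symmetric tensor of each order $d$,
$$
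T_\lambda(v_1,\dots,v_d)=\lambda(v_1\cdots v_d).
$$

\begin{definition}
We denote by $\delta(Z)$ the least degree of a reduced curve, in the linear span
of $Z$, that contains as a subscheme every non-reduced connected component of $Z$.
If $Z$ is reduced, $\delta(Z)=0$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
For every $r$ there is a constant $c(r)$ with the following properties.
\begin{enumerate}
\item If $Z$ has length at most $r$, $\lambda$ is nondegenerate and $T_\lambda$
has order $d$, then
$$
\delta(Z)\,d-c(r)\le \rk T_\lambda\le \srk T_\lambda\le \delta(Z)\,d+c(r).
$$
\item Every symmetric tensor $T$ of flattening rank at most $r$, and in particular
every one of border rank at most $r$, satisfies $\srk T-\rk T\le c(r)$.
\end{enumerate}
\end{theorem}

Besides the theorems of Bertini and B\'ezout, we use three known results.

\begin{proposition}[\cite{BuBu}]\label{cactus}
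Let $T$ be a symmetric tensor of order $d\ge 2r$ and flattening rank at most $r$.
Then $T=T_\lambda$ for a functional $\lambda$ on a finite scheme $Z$ of length at
most $r$.
\end{proposition}

The set of $a$ with $\lambda(aA)=0$ is an ideal. Passing to the subscheme that it
defines, we can always take $\lambda$ nondegenerate.

\begin{proposition}[\cite{GLP}, theorem 1.1 and the remarks following it]\label{glp}
The ideal of a reduced, possibly reducible, projective curve of degree $e$ is
generated in degrees at most $e$.
\end{proposition}

\begin{proposition}[Sunflower lemma \cite{ER}]\label{sunflower}
Given $a$ and $k$, every sufficiently long list of sets with at most $a$ elements
(repetitions allowed) has $k$ members whose pairwise intersections are all equal.
\end{proposition}

From now on we fix $Z$, of length at most $r$, and write $P$ for its support and
$\delta=\delta(Z)$. Neither rank changes when we replace $\PP^n$ by the span of
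$Z$, so we assume that $Z$ spans $\PP^n$. Thus $n<r$. We begin with the upper bound.

\begin{lemma}\label{upper}
We have $\delta\le r^r$ and $\srk T_\lambda\le \delta d+\delta+r$.
\end{lemma}

\begin{proof}
In affine coordinates centered at $p\in P$, take the $r^{n-1}$ lines through $p$
with directions $(1,a_2,\dots,a_n)$, $a_j\in\{1,\dots,r\}$. A polynomial vanishing
on them has no terms of degree less than $r$, so it vanishes on the component of
$Z$ at $p$. This gives the first bound.

Let $C$ be a curve of degree $\delta$ as in the definition. A form of degree $d$
vanishing on $C\cup P$ vanishes on $Z$. Hence $T_\lambda$ is a linear combination
of the tensors $y^{\otimes d}$, $y\in C\cup P$, and these span a space of dimension
at most $\delta d+\delta+r$.
\end{proof}

For the lower bound we may assume $\delta\geq 1$. We call a quantity {\it bounded}
if it is bounded by a function of $r$.

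For a finite set $J$ of indices put $\PP^J=(\PP^n)^J$ and $V_J=V^{\otimes J}$.
The elements of $V_J$ are the {\it $J$-forms}, and $v^{(j)}$ is the linear form
$v$ on the $j$th factor. We embed $Z$ diagonally in $\PP^J$ and write $\bar p$ for
the diagonal point given by $p\in P$. The restriction $V_J\to A$ is onto when
$|J|\ge r$. A $J$-form is {\it invertible} if it vanishes at no $\bar p$.

\begin{definition}
A decomposition of order $d$ consists of a nondegenerate $\lambda$, a finite family
$Y$ of points of $\PP^{[d]}$, where $[d]=\{1,\dots,d\}$, and scalars $c_y$, such that
$$
\lambda(f)=\sum_{y\in Y}c_yf(y)\qquad\text{for all } f\in V_{[d]}.
$$
\end{definition}

We allow repeated points and zero coefficients. Let $B=A\times\CC^Y$ and let
$\Lambda\in B^*$ be given by $\Lambda(a,(b_y))=\lambda(a)-\sum c_yb_y$. Every form
defines an element of the algebra $B$, and $\Lambda$ kills all $[d]$-forms. Let
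$h(J)$ be the dimension of the image of $V_J$ in $B$. Multiplying by forms in the
remaining indices and using nondegeneracy, we see that
\begin{equation}\label{YZ}
\text{if $|J|\le d-r$, a $J$-form vanishing on $Y$ vanishes on $Z$.}
\end{equation}

Let $\kappa$ be an invertible $K$-form, $K\subset[d]$. The functional
$a\mapsto\lambda(\kappa a)$ and the scalars $c_y\kappa(y)$ give a decomposition on
the indices outside $K$, which we call the {\it contraction} by $\kappa$. The
points where $\kappa$ vanishes can be deleted from it.

We now measure the contribution of a single factor. Let $t_i$ be the largest rank
of the bilinear forms
$$
V_{\{1,\dots,i\}}\times V_{\{i,\dots,d\}}\to\CC,\qquad
(a,b)\mapsto\Lambda\bigl(ab/u^{(i)}\bigr),
$$
where $u\in V$ is such that $u^{(i)}$ is a unit of $B$. This rank is attained for
general $u$, so deleting points with coefficient zero does not change it.

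\begin{lemma}\label{twist}
We have $t_1+\dots+t_d\le |Y|+r$. Moreover, $t_i$ does not increase under contraction
by a form whose indices are all smaller than $i$ or all larger than $i$.
\end{lemma}

\begin{proof}
The bilinear form depends only on the image of $a$ in $B$. It vanishes when $a$ is
$u^{(i)}$ times an $[i-1]$-form. Since $u^{(i)}$ is a unit,
$t_i\le h([i])-h([i-1])$, and the sum is at most $\dim B$. A contraction as in the
statement restricts the bilinear form to a subspace in one of its arguments.
\end{proof}

Our aim is to show that $t_i\ge\delta$ for all but a bounded number of indices.
We first treat decompositions whose points lie in a special position.

For a curve $\Gamma\subset\PP^{[k]}$ let $\deg_j\Gamma$ be the degree on $\Gamma$
of the hyperplane class of the $j$th factor. A variety {\it moves} in the $j$th
factor if its $j$th projection is not constant. For $p\in P$, the {\it axis}
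$L_{p,i}\simeq\PP^n$ is the set of $x$ with $x_j=p$ for all $j\ne i$.

\begin{definition}
A reduced, possibly empty, curve $\Gamma\subset\PP^{[k]}$ is admissible if
\begin{enumerate}
\item each component moves in every factor, and $\deg_j\Gamma\le\delta$ for all $j$;
\item for $j\neq j'$, only finitely many pairs of distinct points of $\Gamma$ agree
in both factors $j$ and $j'$.
\end{enumerate}
\end{definition}

Fix an admissible $\Gamma$. Let $\Sigma=\Gamma\cup Z$, and let $\Theta$ be the union
of $\Sigma$ and all the axes. Both are scheme-theoretic unions.

Given $i$ and a general $u\in V$, the set $D_u=\Gamma\cap\{u^{(i)}=0\}$ consists of
$\deg_i\Gamma$ points, which avoid any prescribed finite set. So none of their
coordinates lies in $P$, and any two points of $D_u\cup\{\bar p:p\in P\}$ agree in
at most one factor. Put $\sigma=2(\delta+r)$. We can separate one of these points
from the others by a product of linear forms, spending two indices on each of the
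others. Therefore
\begin{equation}\label{interp}
\text{if $|S|\ge\sigma$, the $S$-forms take arbitrary values on }
D_u\cup\{\bar p:p\in P\}.
\end{equation}

Let $\Xi$ be $\Sigma$ or $\Theta$, and let $i\notin S$, $|S|\ge\sigma$. We say that
$(S,i)$ is {\it exact} for $\Xi$ if, for general $u$, every $(S\cup\{i\})$-form
vanishing on the set $\Xi\cap\{u^{(i)}=0\}$ agrees on $\Xi$ with $u^{(i)}$ times an
$S$-form. The next lemma provides many exact pairs.

\begin{lemma}\label{blocks}
Let $S_0\subset G\subset[k]$ with $|S_0|\ge\sigma$. There is a set $S$ with
$S_0\subset S\subset G$, of size bounded in terms of $r$ and $|S_0|$, such that
$(S,i)$ is exact for $\Xi$ for every $i\in G\setminus S$.
\end{lemma}

\begin{proof}
Let $g(S)$ be the dimension of the restriction of $V_S$ to $\Xi$. Put
$a_j=\deg_j\Gamma$ if $\Xi=\Sigma$, and $a_j=\deg_j\Gamma+n|P|$ if $\Xi=\Theta$.
The curve $\Gamma$ has at most $\delta$ components, so the restriction of $V_S$ to
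$\Gamma$ has dimension at most $\delta+\sum_{j\in S}\deg_j\Gamma$. The restriction
to $Z$ has dimension at most $r$, and the restriction to the union of the axes
through $\bar p$ has dimension $1+n|S|$. Hence
$$
e(S)=\sum_{j\in S}a_j+\delta+2r-g(S)\ge0 .
$$

Let $|S|\ge\sigma$, $i\notin S$, and let $u$ be general. Multiplication by $u^{(i)}$
is injective on restrictions to $\Xi$. The set $\Xi\cap\{u^{(i)}=0\}$ is $D_u$,
together with a hyperplane of each $L_{p,i}$ when $\Xi=\Theta$. By \eqref{interp},
the $(S\cup\{i\})$-forms restrict to a space of dimension $a_i$ on this set. Thus
$g(S\cup\{i\})\ge g(S)+a_i$, that is, $e(S\cup\{i\})\le e(S)$, and equality implies
that $(S,i)$ is exact.

Starting from $S_0$, add an index of $G$ whenever doing so lowers $e$. This stops
after at most $e(S_0)$ steps.
\end{proof}

The following proposition is where the curve defining $\delta$ is produced.

\begin{proposition}\label{adapted}
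There is a bounded $k\geq 3$ with the following property. If all the points of a
decomposition of order $k$ lie on an admissible curve $\Gamma$ or on the axes, then
$t_i\ge\delta$ for some $i$.
\end{proposition}

\begin{proof}
Put $M=\delta+2r$. Apply lemma \ref{blocks} to $\Sigma$ a total of $M$ times, each
time with $G$ the set of unused indices and $|S_0|=\sigma$. We get disjoint sets
$S_1,\dots,S_M$. Apply it once more to $\Theta$, with $G=[k]$ and with $S_0$ the
union of the $S_a$, the first $\sigma$ indices and the last $\sigma$ indices. We get
a set $S$ whose size is bounded independently of $k$. For $k$ large there is an
index $i\notin S$. Then $(S,i)$ is exact for $\Theta$, and each $(S_a,i)$ is exact
for $\Sigma$. Suppose that $t_i<\delta$.

\smallskip
{\it Construction of a curve.}
Choose $v_0\in V$ such that every $v_0^{(j)}$ is a unit of $B$, and let $\psi$ be
the product of the $v_0^{(j)}$ with $j\notin S\cup\{i\}$. For general $u$ and
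$F\in V_{S\cup\{i\}}$ put
$$
\theta_u(F)=\Lambda\bigl(F\,\psi\,v_0^{(i)}/u^{(i)}\bigr).
$$
Suppose $F$ vanishes on $\Theta\cap\{u^{(i)}=0\}$. Since $Y$ and $Z$ lie in $\Theta$,
exactness gives $F=u^{(i)}F_0$ in $B$, and so
$\theta_u(F)=\Lambda(F_0\psi v_0^{(i)})=0$. By \eqref{interp} there is then a unique
expression
\begin{equation}\label{theta}
\theta_u(F)=\sum_{x\in D_u}\eta_x(u)F(x)+\sum_{p\in P}F\bigl(p;\xi_p(u)\bigr),
\end{equation}
with $\eta_x(u)\in\CC$ and $\xi_p(u)\in\ker u\subset V^*$. Here $F(p;w)$ is the value
of $F$ with $w$ in the $i$th factor and $p$ in all the others.

Take $F=f\,v^{(i)}f'$, where $v$ is general and $f$, $f'$ are forms in the indices of
$S$ smaller and larger than $i$, respectively. Each side contains at least $\sigma$
indices. By \eqref{interp}, the rank of $(f,f')\mapsto\theta_u(F)$ is the number of
nonzero $\eta_x(u)$ plus the number of nonzero $\xi_p(u)$. This rank is at most $t_i$.

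For each component of $\Gamma$, the pairs $(u,x)$ with $x$ on that component and
$u(x_i)=0$ form an irreducible variety, generically finite over $V$. The conditions
$\eta_x(u)=0$ and $\xi_p(u)=0$ are constructible. So there are a union $\Gamma^+$ of
components of $\Gamma$, a subset $P^+\subset P$ and a dense open set
$\Omega\subset V$ such that, for $u\in\Omega$, we have $\eta_x(u)\ne0$ exactly when
$x\in\Gamma^+$, and $\xi_p(u)\neq0$ exactly when $p\in P^+$. We take $\Omega$ small
enough for all our generality assumptions to hold on it. We have shown
$$
\deg_i\Gamma^++|P^+|\le t_i .
$$

Let $B_i\subset B$ be the subalgebra generated by the elements $v^{(i)}/v_0^{(i)}$.
It lies in the span of the $v_0^{(i)}/u^{(i)}$, $u\in\Omega$. Indeed, by density a
functional killing these kills $(1-s\,v^{(i)}/v_0^{(i)})^{-1}$ for every $v$ and all
small $s\in\CC$. Hence it kills all powers of $v^{(i)}/v_0^{(i)}$, and these span $B_i$.

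For $p\in P$ let $A_p$ be the local factor of $A$ at $p$. The algebra $B_i$ contains
the idempotent $\epsilon_p$ that equals $1$ on $A_p$ and at the points with $y_i=p$,
and $0$ elsewhere. Write it as a finite sum
$\epsilon_p=\sum_u\gamma_u\,v_0^{(i)}/u^{(i)}$ with $u\in\Omega$, and put
$w_p=\sum_u\gamma_u\xi_p(u)$. Then $w_p=0$ for $p\notin P^+$, and \eqref{theta} gives
\begin{equation}\label{local}
\Lambda(F\psi\epsilon_p)=F(p;w_p)
\end{equation}
whenever $F$ vanishes on $\Gamma^+$ and on the axes $L_{p',i}$ with $p'\ne p$.

Let $C\subset\PP^n$ be the union of the $i$th projection of $\Gamma^+$ and of the
lines $\langle p,w_p\rangle$ for which $w_p$ is not a multiple of $p$. It is a
reduced curve, possibly empty, of degree at most $t_i<\delta$.

\smallskip
{\it The curve contains the non-reduced part of $Z$.}
Fix $p\in P$ and $u\in\Omega$. We work in the affine chart $u\ne0$, with coordinates
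$z_\alpha=v_\alpha/u$, where $v_1,\dots,v_n$ is a basis of the linear forms vanishing
at $p$. By \eqref{interp} there is an invertible $S_a$-form $q_a$ vanishing on $D_u$.
By exactness, for every $v\in V$ there is an $S_a$-form $q_{a,v}$ with
\begin{equation}\label{q}
q_{a,v}\,u^{(i)}=q_a\,v^{(i)}\qquad\text{on }\Sigma .
\end{equation}
Let $\chi$ be a product of functions $v/u$ not vanishing at $p$, with one factor
vanishing at each $p'\in P\setminus\{p\}$.

Let $\varphi$ be a polynomial of degree at most $\delta+r$ vanishing on
$C\cup\{p\}$, and write $\varphi=\sum z_\alpha\varphi_\alpha$ with
$\deg\varphi_\alpha<\delta+r$. Express $\varphi_\alpha\chi$ as a sum of products of
$M$ functions $v/u$, each product including the factors of $\chi$. Replacing the
$a$th factor $v/u$ of each product by $q_{a,v}$, we get a form $\Phi_\alpha$ in the
indices of $S_1\cup\dots\cup S_M$. Let $\rho$ be the product of the $u^{(j)}$ over
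the remaining indices of $S$, and put
$$
F=\rho\sum_\alpha v_\alpha^{(i)}\Phi_\alpha,\qquad Q=\rho\,u^{(i)}q_1\cdots q_M .
$$
The form $Q$ is invertible and does not depend on $\varphi$. By \eqref{q}, on
$\Sigma\cap\{u^{(i)}\ne0\}$ we have
$$
\Phi_\alpha=q_1\cdots q_M\cdot(\varphi_\alpha\chi)(x_i),\qquad
F=Q\cdot(\varphi\chi)(x_i).
$$
So $F$ vanishes on $\Gamma^+$. Each $\Phi_\alpha$ vanishes at $\bar p'$ for
$p'\ne p$, so $F$ vanishes on $L_{p',i}$. Thus \eqref{local} applies.

Its right side is a constant times $\sum_\alpha v_\alpha(w_p)\varphi_\alpha(p)$.
This is zero if $w_p$ is a multiple of $p$. Otherwise it is a derivative of
$\varphi$ at $p$ along the line $\langle p,w_p\rangle\subset C$, so it is again zero.
The points of $Y$ contribute nothing to the left side, because $F$ vanishes
wherever $x_i=p$. We conclude that
$$
\lambda\bigl((Q\psi\chi\varphi)|_{A_p}\bigr)=0,
$$
where $Q\psi\chi$ is a unit of $A_p$ independent of $\varphi$.

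By proposition \ref{glp}, the ideal of $C\cup\{p\}$ in the local ring at $p$ is
generated by polynomials $f$ of degree at most $\delta$ vanishing on $C\cup\{p\}$.
(If $p\notin C$, use the products $z_\alpha f_0$, where $f_0$ vanishes on $C$ but not
at $p$.) Polynomials $g$ of degree less than $r$ span $A_p$. Taking $\varphi=fg$ and
using nondegeneracy, we get $f=0$ in $A_p$. Hence the component of $Z$ at $p$ is
either reduced or contained in $C$. This holds for every $p$, which contradicts
$\deg C<\delta$.
\end{proof}

It remains to reduce an arbitrary decomposition to this position. We may do so
under the following assumption, since its failure allows an induction on the order.

\begin{definition}
A decomposition is $s$-spread if no invertible $K$-form with $1\le|K|\le s$
vanishes at $\delta|K|$ or more members of $Y$.
\end{definition}

Call a pair of points of $\PP^n$ {\it trivial} if it is $(p,p)$ with $p\in P$.
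Any other pair is a zero of an invertible form in two indices.

\begin{lemma}\label{spread}
Consider an $s$-spread decomposition, $s\ge2$.
\begin{enumerate}
\item For $j\ne j'$ and a nontrivial pair $(z,z')$, fewer than $2\delta$ members of
$Y$ have $(y_j,y_{j'})=(z,z')$.
\item If $r\le|J|\le s$, then $h(J)<\delta|J|+r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, the image of $V_J$ in $B$ maps onto
$A$, and the kernel is a subspace of $\CC^Y$ of dimension at least $h(J)-r$. Adding an
element of the kernel to a preimage of $1$, we get an invertible form vanishing at
$h(J)-r$ or more members of $Y$.
\end{proof}

Given $J_0\subset[d]$, its {\it gaps} are the maximal intervals of
$[d]\setminus J_0$. We say that $y$ is {\it $m$-flat} if, after discarding at most
$m$ indices, $y_j$ is constant on each gap, with a value in $P$ that may depend on
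the gap. The next lemma chooses $J_0$ so that these points are harmless.

\begin{lemma}\label{flat}
Given $N$ and $m$, there is $d_0\ge N+r$, bounded in terms of $r$, $N$ and $m$, with
the following property. For each $d_0$-spread decomposition of order $d_0$ there is a
set $J_0$ of $N$ indices, with gaps of length at least $m+2$, such that every
$m$-flat $y\in Y$ projects to a point of an axis of $\PP^{J_0}$.
\end{lemma}

\begin{proof}
Let $\ell$ be a large even number and $d_0=(2N+1)\ell$. Cut $[d_0]$ into intervals
$I_0,\dots,I_{2N}$ of length $\ell$. Form $J_0$ by choosing one index, uniformly and
independently, from each of $I_1,I_3,\dots,I_{2N-1}$. All gaps have length at least $\ell$.

Call an index $j$ of one of these intervals a {\it switch} if there are $y\in Y$ and
$p\ne p'$ in $P$ such that $y$ takes the value $p$ at all but at most $m$ of the $\ell$
indices preceding $j$, and the value $p'$ at all but at most $m$ of the $\ell$ indices
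following $j$. Consider the switches in an interval $H$ of length $\ell/2$. The point
$y$ must take the value $p$ at one of the $m+1$ indices just before $H$, and $p'$ at
one of the $m+1$ indices just after $H$. By lemma \ref{spread}, at most
$2\delta r^2(m+1)^2$ triples $(y,p,p')$ occur. Two switches in $H$ given by the same
triple have at most $2m$ indices between them. So the number of switches in $H$ is
bounded independently of $\ell$, and $J_0$ contains a switch with probability
$O(1/\ell)$.

For $p\in P$ and $y\in Y$ let $a_p(y)=\{j:y_j\ne p\}$. There is a product of linear
forms that is nonzero at $y$ and whose factors with $j\in a_p(y)$ vanish at $p$. It
vanishes at $y'$ unless $a_p(y)\subset a_p(y')$. By triangularity, for fixed $p$ the
number of distinct sets $a_p(y)$ is at most $h([d_0])<\delta d_0+r$. Hence only
$O(\ell)$ pairs of indices are contained in a set $a_p(y)$ of size at most $m+N$.
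Each pair lies in $J_0$ with probability at most $\ell^{-2}$.

So for $\ell$ large we can choose $J_0$ containing no switch and no such pair. Let $y$
be $m$-flat. As there is no switch, it has the same value $p$ on all gaps. Then
$|a_p(y)|\le m+N$, so $a_p(y)$ meets $J_0$ in at most one index.
\end{proof}

Now we show that slow growth of $h$ forces the points onto a curve. By a
{\it fiber} of $\PP^I$ we mean a set $\{x:x_j=b_j\text{ for all }j\ne i\}$, with
$i\in I$ and $b_j\in\PP^n$. Axes are examples of fibers.

\begin{lemma}\label{curve}
Let $k\ge 3$. Suppose that $|J|\le d-r$, that $|J|$ is large enough in terms of
$\delta$ and $k$, and that $h(J)-h(J\setminus\{i\})\le\delta$ for all $i\in J$.
Then there is $I\subset J$ with $|I|=k$ such that the projection of $Y$ to $\PP^I$
lies in the union of an admissible curve and at most $|J|^{r|J|}$ fibers.
\end{lemma}

\begin{proof}
Let $X\subset\PP^J$ be the set of common zeros of the $J$-forms vanishing on $Y$.
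It is a linear section of the Segre variety, so by B\'ezout's theorem it has at most
$|J|^{r|J|}$ irreducible components. By \eqref{YZ}, the restrictions of $V_J$ and
$V_{J\setminus\{i\}}$ to $X$ have dimensions $h(J)$ and $h(J\setminus\{i\})$.

Fix $i$. Let $H_i=\{u^{(i)}=0\}$, with $u$ general for $X$ and all its projections,
and let $D=X\cap H_i$. Multiplication by $u^{(i)}$ is injective on $X$, so the
restriction of $V_J$ to $D$ has dimension at most $\delta$. Multiplying by a general
$v^{(i)}$, we see that the same holds for $V_{J\setminus\{i\}}$.

We claim that there is $E_i\subset J\setminus\{i\}$, with $|E_i|\le\delta$, such that
$D$ has at most $\delta$ images in the factors outside $E_i\cup\{i\}$. Assume
$D\neq\emptyset$. Dividing by general linear forms, regard the $j$th copy of $V$ as a
space $U_j$ of functions on a dense open subset of $D$, with $1\in U_j$. Form a product
$W=\prod_{j\in E_i}U_j$ by adding one factor $j\neq i$ at a time, as long as some factor
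increases the dimension. Since $\dim W\le\delta$, we stop with $|E_i|<\delta$, and then
$WU_j=W$ for all remaining $j$. So $W$ contains the algebra generated by the remaining
$U_j$. This algebra has dimension at most $\delta$, which proves the claim.

A directed graph with out-degrees at most $\delta$ can be colored with $2\delta+1$
colors. Hence there is $J_1\subset J$ with $|J_1|\ge|J|/(2\delta+1)$ and
$E_i\cap J_1=\emptyset$ for all $i\in J_1$. Let $X_1$ be the image of $X$ in
$\PP^{J_1}$. If $i\in J_1$ and $\pi$ forgets the $i$th factor, then
$\pi(X_1\cap H_i)$ has at most $\delta$ points.

Let $\Gamma^i$ be the union of the components of $X_1$ that move in the $i$th factor
and in some other factor. Let $C$ be one of them. If all fibers of $\pi|_C$ had
positive dimension, they would all meet $H_i$, and $\pi(C\cap H_i)=\pi(C)$ would be
infinite. So $\pi|_C$ is generically finite. If $\dim C\ge2$, a component of
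$C\cap H_i$ would have positive dimension and meet the open set where $\pi|_C$ has
finite fibers, which is again impossible. So $\Gamma^i$ is a curve, and $\pi$ is finite
on it. The pairs of distinct points of $\Gamma^i$ identified by $\pi$ form a family of
dimension at most one, and containing such a pair imposes two conditions on $H_i$.
Thus $\pi$ is injective on $\Gamma^i\cap H_i$, and $\deg_i\Gamma^i\le\delta$.

Let $R_i$ be the set of one-dimensional irreducible components of
$$
\{(x,x')\in\Gamma^i\times\Gamma^i:x_i=x'_i\}.
$$
The curve $\Gamma^i$ has at most $\delta$ components, and its $i$th projection has
fibers of size at most $\delta$, so $|R_i|\le\delta^2$. By proposition
\ref{sunflower} there is $I\subset J_1$, $|I|=k$, such that $R_i\cap R_j$ is the same
set $R$ for all $i\ne j$ in $I$.

The diagonal of a component $C$ of $X_1$ belongs to $R_i$ exactly when
$C\subset\Gamma^i$. So a component that moves in two factors of $I$ moves in all of
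them. Let $\Gamma'$ be the union of these components and $\Gamma$ its image in $\PP^I$.
Every other component maps into a fiber, and $\deg_j\Gamma\le\delta$ for $j\in I$.
Finally, all but finitely many pairs of points of $\Gamma'$ that agree in two factors
of $I$ lie on members of $R$, and so agree in every factor of $I$. Hence $\Gamma$ is
admissible.
\end{proof}

Together with proposition \ref{adapted}, the last three lemmas give the statement we need.

\begin{proposition}\label{key}
There is a bounded $d_0$ such that every $d_0$-spread decomposition of order $d_0$
has $t_i\ge\delta$ for some $i$.
\end{proposition}

\begin{proof}
Take $k$ from proposition \ref{adapted}. Choose $N\ge r$ so that
$(N/2-r)/(\delta+\frac12)$ is at least the size required in lemma \ref{curve}. Put
$m=4\delta N^{rN}$, and take $d_0$ and $J_0$ from lemma \ref{flat}.

Let $J\subset J_0$ minimize $h(J)-(\delta+\frac12)|J|$. By lemma \ref{spread} the
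minimum is less than $r-N/2$, so $|J|\ge(N/2-r)/(\delta+\frac12)$. Minimality gives
$h(J)-h(J\setminus\{i\})\le\delta$ for all $i\in J$. Lemma \ref{curve} now provides
a set $I$, an admissible curve $\Gamma\subset\PP^I$ and at most $N^{rN}$ fibers.

Call $y\in Y$ {\it exceptional} if its projection to $\PP^I$ lies neither on $\Gamma$
nor on an axis. Since $k\ge3$, on a fiber that is not an axis some pair of coordinates
is constant and nontrivial. By lemma \ref{spread} there are at most $2\delta N^{rN}$
exceptional points, and by lemma \ref{flat} none of them is $m$-flat.

To each exceptional point $y$ we assign two indices $j,j'$ in the same gap of $J_0$,
with $(y_j,y_{j'})$ nontrivial, so that the assigned pairs are disjoint. This can be
done one point at a time. At each stage at most $m$ indices have been used, and if no
pair were available then $y$ would be $m$-flat.

For each exceptional point, contract by an invertible form in its two indices that
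vanishes at it. Contract all other indices outside $I$ by invertible linear forms, and
delete the exceptional points. Each form used lies entirely on one side of each
$i\in I$, so by lemma \ref{twist} no $t_i$ with $i\in I$ has increased. Proposition
\ref{adapted} applies to the resulting decomposition of order $k$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of theorem \ref{main}]
The upper bound in (1) is lemma \ref{upper}. For the lower bound we may assume
$\delta\ge1$. Let $d_0$ be as in proposition \ref{key}. We show by induction on $d$
that every decomposition of order $d$, for any nondegenerate $\lambda$, satisfies
$$
|Y|\ge\delta(d-d_0)-r .
$$
This is clear for $d\le d_0$, so let $d>d_0$.

Suppose the decomposition is not $d_0$-spread. Contracting by a suitable $K$-form
lowers the order by $|K|$ and lets us delete at least $\delta|K|$ points. The claim
follows by induction.

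Suppose it is $d_0$-spread. If $d_0$ of the indices had $t_i<\delta$, we could contract
all the others by invertible linear forms. The result would be $d_0$-spread of order
$d_0$, with all $t_i<\delta$ by lemma \ref{twist}. This contradicts proposition
\ref{key}. So $t_i\ge\delta$ for at least $d-d_0$ indices, and lemma \ref{twist} gives
$|Y|+r\ge\delta(d-d_0)$. Since $\delta$ and $d_0$ are bounded, (1) is proved.

For $d\ge2r$, statement (2) follows from (1) and proposition \ref{cactus}, after
doubling the constant. For $d<2r$, the tensor lies in the $d$th symmetric power of a
space of dimension at most $r$, so $\srk T\le r^{2r}$.
\end{proof}

\section{Computing the rank}

We now explain how to find the rank of a symmetric tensor $T$ up to $c(r)$, where $r$
is its flattening rank and $d\ge2r$.

First we find $Z$. Consider the catalecticant map
$$
\operatorname{Sym}^rV\to(\operatorname{Sym}^{d-r}V)^*,\qquad
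f\mapsto\bigl(g\mapsto T(fg)\bigr).
$$
Forms of degree $d-r$ restrict onto $A$ and $\lambda$ is nondegenerate, so the kernel
consists of the forms of degree $r$ vanishing on $Z$. These cut out $Z$, since its
length is at most $r$. In particular $Z$ is determined by $T$.

Next we discard the reduced points of $Z$ and look for a reduced curve of least degree
through the remaining scheme $Z'$. If $Z'$ is empty, $\delta=0$. For binary forms the
only other possibility is $\delta=1$. The two cases correspond to the ranks $r$ and
$d-r+2$ found in \cite{CS}. For ternary forms, $\delta$ is the least degree of a form
without multiple factors in the ideal of $Z'$. For instance, the symmetric ranks $3$,
$d-1$, $d+1$ and $2d-1$ that occur in border rank three \cite{BGI} correspond to
$\delta=0,1,1$ and $2$.

As a last example, let $G(y,z)$ be a nonzero binary form of degree $k\ge1$, and let $T$
be the tensor of $x^{d-k}G(y,z)$. Here $A$ is the algebra of differential operators in
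$y,z$ modulo those that kill $G$. These form an ideal $(g_1,g_2)$, with $g_1,g_2$
coprime forms of degrees $a\le b$ and $a+b=k+2$. Every element of the ideal of degree
less than $b$ is a multiple of $g_1$, and a general homogeneous element of degree $b$
has no multiple factors. So $\delta=a$ if $g_1$ has distinct roots, and $\delta=b$
otherwise. By \cite{CS} this number is $\srk G$. Theorem \ref{main} therefore gives
$$
\rk\bigl(x^{d-k}G(y,z)\bigr)=d\cdot\srk G+O_k(1).
$$

\end{document}
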